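\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\title{Vacuum and collapse in one-dimensional viscous fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For one-dimensional compressible flow with pressure $c_p\rho^\gamma$ and viscosity $c_\mu\rho^\alpha$, Constantin, Drivas, Nguyen and Pasqualotto proved, for certain exponents, that a smooth solution can break down only by reaching vacuum. We show that this criterion holds if and only if $c_p>0$ or $\gamma\le\alpha$. In all other cases the density can become infinite while staying away from zero. We also prove that vacuum does form, from smooth data and without forcing, if $c_p<0$ and $\alpha>\max\{\gamma,\frac{1+\gamma}2\}$. In particular, the viscous slender jet equations with inertia have smooth solutions that pinch off in finite time.
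\end{abstract}

\maketitle

\section{Introduction}

We study, on $\T=\mathbb R/\mathbb Z$, the system
\begin{align}
&\p_t\rho+\p_x(\rho u)=0,\label{mass}\\
&\p_t(\rho u)+\p_x(\rho u^2)=-\p_xp(\rho)+\p_x(\mu(\rho)\p_xu)+\rho f,\label{mom}
\end{align}
where
\begin{equation}\label{EOS}
p(\rho)=c_p\rho^\gamma,\qquad \mu(\rho)=c_\mu\rho^\alpha,\qquad c_p\ne0,\quad c_\mu>0,\quad \gamma>0,\quad\alpha\ge0.
\end{equation}
Positive $c_p$ gives the barotropic Navier--Stokes and viscous shallow water equations. Negative $c_p$ arises in drop formation. The slender jet equations \cite{ED} for the radius $h$ and velocity $u$ of a liquid thread are
\begin{equation}\label{jet}
\p_th+u\p_xh=-\tfrac12h\p_xu,\qquad
\p_tu+u\p_xu+\Gamma\,\p_x\Big(\frac1h\Big)=3\nu\frac{\p_x(h^2\p_xu)}{h^2},
\end{equation}
with surface tension $\Gamma>0$ and viscosity $\nu>0$. They are the case $\rho=h^2$, $c_p=-\Gamma$, $\gamma=\frac12$, $\alpha=1$. Constant gravity can be removed by passing to a falling frame.

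Throughout, $k\ge3$ is an integer and $f\in L^2(0,T;H^{k-1})$ for all $T>0$. A \emph{solution on $[0,T^*)$} has positive density and satisfies
\begin{equation}\label{class}
\rho\in C([0,T];H^k),\qquad u\in C([0,T];H^k)\cap L^2(0,T;H^{k+1})\qquad\text{for all }T<T^*.
\end{equation}
The main theorem of Constantin, Drivas, Nguyen and Pasqualotto \cite[Theorem 1.1]{CDNP} says that a solution continues as long as $\rho$ stays away from zero, in each of three cases:
\begin{enumerate}
\item[(i)] $c_p>0$, $\alpha>\frac12$, $\gamma\ne1$, $\gamma\ge\alpha-\frac12$;
\item[(ii)] $c_p<0$, $\frac12<\alpha\le\frac32$, $\gamma<1$, $\gamma\le\alpha$;
\item[(iii)] $c_p>0$, $\gamma>1$.
\end{enumerate}
They expected a larger range \cite[Remark 1.2]{CDNP}. Our first two theorems find the exact one.

\begin{theo}\label{thm:cont}
Assume that $c_p>0$ or $\gamma\le\alpha$. Let $(\rho,u)$ be a solution on $[0,T^*)$, $T^*<\infty$. Then $\rho$ is bounded above on $\T\times[0,T^*)$. If also $\inf_{\T\times[0,T^*)}\rho>0$, then the norms in \eqref{class} stay bounded as $T\to T^*$, and the solution extends past $T^*$.
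\end{theo}

\begin{theo}\label{thm:collapse}
Assume that $c_p<0$ and $\gamma>\alpha$, and let $f=0$. There are $T^*<\infty$ and a solution $(\rho,u)\in C^\infty(\T\times[0,T^*))$ such that
\[
\inf_{\T\times[0,T^*)}\rho>0,\qquad \max_\T\rho(\cdot,t)\asymp(T^*-t)^{-\frac1{\gamma-\alpha}}.
\]
\end{theo}

Here $A\asymp B$ means that $A/B$ lies between two positive constants. For $c_p>0$ and $\gamma\ge1$, the upper bound in Theorem \ref{thm:cont} is known from the Bresch--Desjardins entropy \cite{BD}; see \cite{MV} and \cite[Section 2]{Pe}.

One may next ask whether the lower bound on $\rho$ in Theorem \ref{thm:cont} is automatic. For $c_p>0$ and $f=0$ it is so in wide ranges \cite{MV,CDNP,BH}. In particular, Burtea and Haspot \cite{BH} treat $\alpha>\frac12$, $\gamma\ge\max\{1,\alpha\}$ on the line; see \cite{Pe} for the torus and a recent account. Our third theorem shows that for negative pressure it is not.

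\begin{theo}\label{thm:vac}
Assume that $c_p<0$ and $\alpha>\max\{\gamma,\frac{1+\gamma}2\}$, and let $f=0$. Let $a$ be any number such that
\begin{equation}\label{arange}
a(\alpha-\gamma)>1,\qquad \sigma:=1+\tfrac a2(\gamma-1)>0 ;
\end{equation}
such numbers exist. There are $T^*<\infty$ and a solution $(\rho,u)\in C^\infty(\T\times[0,T^*))$ with
\[
\rho(x,t)\asymp\big(T^*-t+|x|^{1/\sigma}\big)^a,\qquad |x|\le\tfrac12,\quad0\le t<T^*.
\]
In particular, for all $\Gamma,\nu>0$ and $\lambda\in(1,2)$, the slender jet equations \eqref{jet} have a smooth periodic solution with
\[
h(x,t)\asymp\big(T^*-t+|x|^{\frac2{2-\lambda}}\big)^\lambda .
\]
\end{theo}

Pinch-off in \eqref{jet} has been studied by numerics and formal asymptotics since \cite{Eg,ED}. Renardy \cite{Re} proved breakup for the model without inertia, whose similarity solutions are due to Papageorgiou \cite{Pa}. Similarity solutions without viscosity were studied in \cite{TK,FV}. We know of no earlier proof of pinch-off when both inertia and viscosity are present.

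\begin{rema}
If $c_p<0$, $\gamma=\alpha$ and $f=0$, all solutions are global (Proposition \ref{prop:equal}). Hence for $c_p<0$, $\gamma\ge1$ and $f=0$ the picture is complete: vacuum can form if $\gamma<\alpha$, no singularity forms if $\gamma=\alpha$, and the density can blow up if $\gamma>\alpha$.
\end{rema}

\begin{rema}
The jets in Theorem \ref{thm:vac} thin faster than Eggers' similarity solution \cite{Eg}, for which $\min h\asymp T^*-t$. We make no claim of stability, and we expect them to be unstable. We also do not decide whether vacuum can form when $c_p>0$ and $\alpha>\gamma$, or when $c_p<0$ and $\gamma<\alpha\le\frac{1+\gamma}2$.
\end{rema}

All proofs use mass coordinates. Theorem \ref{thm:cont} follows by comparing two particles, a device from \cite{KS,An,AS}. For Theorem \ref{thm:collapse} we build a barrier for the active potential $w=-p(\rho)+\mu(\rho)\p_xu$ of \cite{CDNP}. For Theorem \ref{thm:vac} we treat viscosity as a perturbation of an inviscid self-similar solution, as Merle, Rapha\"el, Rodnianski and Szeftel did for implosion \cite{MRRS}. Here, however, the inviscid system is elliptic and its Cauchy problem is ill posed. We therefore solve a boundary value problem in time, prescribing the velocities of the particles at the initial time and their positions at the singular time. The key estimate comes from a positive solution of the linearized equation, which is generated by a scaling symmetry.

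\section{A priori estimates: energy and entropy in mass coordinates}

Let $M=\int_\T\rho\,dx$, and let $x(y,t)$ be the position of the particle with mass label $y$. Thus $x_y=v:=1/\rho$, $x_t=u$ and $x(y+M,t)=x(y,t)+1$. In the variables $(y,t)$ the system reads
\begin{equation}\label{lag}
v_t=u_y,\qquad u_t=w_y+f,\qquad w=-c_pv^{-\gamma}+c_\mu v^{-\alpha-1}v_t .
\end{equation}
Conversely, a smooth solution of \eqref{lag} with $v>0$ and $\int_0^Mv\,dy=1$ gives a solution of \eqref{mass}--\eqref{mom}. Put
\[
\theta=c_\mu\int_1^\rho s^{\alpha-1}ds,\qquad \Pi=c_p\int_1^\rho s^{\gamma-2}ds,\qquad X=u+\theta_y .
\]
The function $X$ is the Bresch--Desjardins velocity. From \eqref{lag} we obtain
\begin{gather}
\theta_t=-p-w,\qquad X_t=-\frac{\rho p'(\rho)}{\mu(\rho)}(X-u)+f,\label{thetaX}\\
\frac d{dt}\int_0^M\Big(\frac{u^2}2+\Pi\Big)dy+\int_0^M\rho\mu(\rho)u_y^2\,dy=\int_0^Mfu\,dy.\label{energy}
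\end{gather}

We use two results of \cite{CDNP}.
\begin{enumerate}
\item[(A)] Data in $H^k$ with positive density give a unique local solution. Its existence time depends only on the $H^k$ norms, on $\min\rho_0$ and on $f$ \cite[Proposition B.1]{CDNP}.
\item[(B)] Suppose that on $[0,T^*)$, $T^*<\infty$, the functions $\rho$ and $1/\rho$ are bounded, $u,\p_x\rho\in L^\infty L^2$ and $\p_xu\in L^2L^2$. Then the norms in \eqref{class} stay bounded. This is \cite[Lemmas 4.1--4.3]{CDNP}, where the conditions (i)--(iii) enter only through these bounds; see also \cite[Remark 1.2]{CDNP}.
\end{enumerate}

\begin{prop}\label{prop:two}
Let the parameters in \eqref{EOS} be arbitrary. If $\rho$ and $1/\rho$ are bounded on $\T\times[0,T^*)$, $T^*<\infty$, then the norms in \eqref{class} stay bounded and the solution extends past $T^*$.
\end{prop}

\begin{proof}
By \eqref{energy}, $u\in L^\infty L^2$ and $\p_xu\in L^2L^2$. The coefficient in the equation for $X$ is bounded, so $X\in L^\infty L^2$. Hence $\p_x\rho\in L^\infty L^2$. Now apply (B) and (A).
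\end{proof}

\section{Proof of Theorem \ref{thm:cont}}

By Proposition \ref{prop:two} it suffices to bound $\theta$ from above, because $\theta\to\infty$ as $\rho\to\infty$. For $y_1,y_2\in[0,M]$ let
\[
D(t)=\theta(y_1,t)-\theta(y_2,t)+\int_{y_2}^{y_1}u\,dy .
\]
The active potential cancels in its derivative:
\begin{equation}\label{pair}
D'=p(y_2,t)-p(y_1,t)+\int_{y_2}^{y_1}f\,dy .
\end{equation}
Since $\int_0^Mv\,dy=1$, at each time some particle has density $M$. Constants below do not depend on $y_1$, $y_2$ or $t<T^*$.

Suppose that $c_p>0$. Then $\Pi\ge-c_pv$, so \eqref{energy} gives $\|u\|_{L^1(dy)}\le K$ for some $K$. Whenever $D>K$ we have $\theta(y_1)>\theta(y_2)$, hence $p(y_1)>p(y_2)$, hence $D'\le\|f\|_{L^1(dy)}$. Therefore $D\le C$. Given $t$, choose $y_2$ with $\rho(y_2,t)=M$. This gives $\theta(y_1,t)\le C$.

Suppose that $c_p<0$ and $\gamma\le\alpha$. Let $\Lambda(t)=1+\sup_{s\le t}\max_y\theta_+(y,s)$. On $[0,t]$ we have $|p|\le C\Lambda(t)$ and $\Pi\ge-C\rho^\gamma\ge-C\Lambda(t)$. By \eqref{energy}, $\|u\|_{L^2(dy)}^2\le C\Lambda(t)$ there. Integrating \eqref{pair} and choosing $y_2$ as before, we get
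\[
\Lambda(t)\le C+C\Lambda(t)^{1/2}+C\int_0^t\Lambda(s)\,ds .
\]
Gr\"onwall's lemma bounds $\Lambda$. \qed

\medskip
The effective pressure of Burtea and Haspot \cite{BH} settles the borderline case.

\begin{prop}\label{prop:equal}
If $c_p<0$, $\gamma=\alpha$ and $f=0$, every solution is global.
\end{prop}

\begin{proof}
Here $X_t=\beta(X-u)$ with the constant $\beta=\gamma|c_p|/c_\mu$. The function $Y=X_y+\beta v$ satisfies $Y_t=\beta X_y\le\beta Y$. Hence $X_y\le Y\le Ce^{\beta t}$. At a spatial maximum of $v$ we have $\theta_{yy}\ge0$, so $v_t=X_y-\theta_{yy}\le Ce^{\beta t}$ there. Thus $v$ is bounded on bounded time intervals, and Theorem \ref{thm:cont} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:collapse}}

After rescaling $x$ and $t$ we may take $c_p=-1$ and $c_\mu=1$. The period in $x$ becomes some $L>0$. In this section
\[
a=\frac1{\gamma-\alpha},\qquad\kappa=a(\alpha+1),\qquad z=av^{1/a}.
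\]
Note that $a\gamma=1+a\alpha$. By \eqref{lag},
\begin{equation}\label{zeq}
z_t=-1+v^\gamma w,\qquad v_t=v\big(v^\alpha w-a/z\big).
\end{equation}
Inserting the second identity into $v_{tt}=w_{yy}$ gives
\[
v^{\alpha+1}w_t-w_{yy}=-v\big((\alpha+1)v^\alpha w+(\gamma-\alpha-1)a/z\big)\big(v^\alpha w-a/z\big).
\]
Consequently
\begin{equation}\label{weq}
|v^{\alpha+1}w_t-w_{yy}|\le C\big(z^{a-2}+v^{2\alpha+1}w^2\big).
\end{equation}
Since $(2-a)(1+\kappa)-1=1+\kappa+a\alpha-a\kappa$, we can fix $n$ with
\begin{equation}\label{nchoice}
\max\{(2-a)(1+\kappa)-1,\ a\alpha\}<n<1+\kappa+a\alpha .
\end{equation}
Set $\beta=1-\frac{n-a\alpha}{1+\kappa}\in(0,1)$. We choose $N\ge1$ large, then $K\ge1$ large, then $\delta>0$ small, with $2N\delta\le1$. Constants $c,C$ are independent of all three, while $c_N,C_N$ may depend on $N$. Write
\[
d(y)=\sin^2\frac{\pi y}M,\qquad\tau(t)=z(0,t),\qquad\ell=(N\tau)^{\frac1{1+\kappa}},\qquad B=\ell+d .
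\]

{\bf Step 1.} (The data.) Take $z_0=\delta+d$, and choose $M$ so that $\int_0^Mv_0\,dy=L$. Then $M\asymp1$. Take
\[
w_0=k_\delta B_0^{-n},\qquad k_\delta=\frac{\int_0^Mv_0^{\alpha+1-\gamma}dy}{\int_0^Mv_0^{\alpha+1}B_0^{-n}dy},\qquad u_0(y)=\int_0^y\big(v_0^{\alpha+1}w_0-v_0^{\alpha+1-\gamma}\big)dy' .
\]
Then $u_0$ is smooth, odd and periodic, and $w_0$ is the initial active potential.

We claim that $k_\delta\le C_N$. The denominator is at least $c$. The numerator is comparable to $\int(\delta+d)^{a-1}dy$, which is bounded if $a>\frac12$. If $a\le\frac12$, the numerator is at most $C\delta^{a-1/2}\log(1/\delta)$. The set $\{\ell_0/2\le d\le\ell_0\}$ contributes at least $c\ell_0^{\kappa-n+1/2}$ to the denominator. By \eqref{nchoice} this is at least $c_N\delta^{a-1+1/(2+2\kappa)}$. The last exponent is less than $a-\frac12$, which proves the claim. We require $K\ge k_\delta$.

Let $[0,T^*)$ be the maximal interval of existence. By (A) and Proposition \ref{prop:two} the solution is smooth, with $v$ even and $u$ odd. We show by continuity that
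\begin{equation}\label{boot}
\tau\le2\delta,\qquad\tfrac12(\tau+d)\le z\le2(\tau+d),\qquad|w|\le3KB^{-n}
\end{equation}
on $[0,T^*)$. Assume \eqref{boot} on some interval $[0,t_1]$. Then $\tau\le\ell\le1$ and $z/2\le B\le C_Nz^{1/(1+\kappa)}$. Hence
\begin{equation}\label{small}
v^\alpha|w|\le CKB^{a\alpha-n}\le CK\tau^{\beta-1},\qquad v^\gamma|w|\le CKz\tau^{\beta-1}.
\end{equation}
By \eqref{zeq}, $|\tau'+1|\le CK\tau^\beta\le\frac12$. In particular $\tau\le\delta$ and $\int_0^t\tau^{\beta-1}ds\le C\delta^\beta$.

{\bf Step 2.} (A barrier for $w$.) Direct differentiation, using $B\le2$, gives
\[
v^{\alpha+1}\p_tB^{-n}\ge cN(d/\ell)^\kappa B^{-n-1},\qquad
-\p_y^2B^{-n}\ge\frac{2n\pi^2}{M^2}\Big(1-(2n+6)\frac dB\Big)B^{-n-1}.
\]
Where $d\le\ell/(4n+12)$, the second expression is at least $cB^{-n-1}$. Elsewhere the first dominates if $N$ is large. Since $z\le4$ and $n+1>(2-a)(1+\kappa)$, we conclude that
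\[
(v^{\alpha+1}\p_t-\p_y^2)B^{-n}\ge cB^{-n-1}\ge c_Nz^{a-2}.
\]
By \eqref{small}, the right side of \eqref{weq} is at most $Cz^{a-2}+C_1K\tau^{\beta-1}v^{\alpha+1}|w|$. For $K$ large, the maximum principle gives
\[
|w|\le KB^{-n}\exp\Big(C_1K\int_0^t\tau^{\beta-1}ds\Big)\le2KB^{-n}.
\]

{\bf Step 3.} (The shape of the peak.) Fix $y\in(0,M/2]$ and let $\zeta(t)=z(y,t)-\tau(t)$, so that $\zeta(0)=d$. First consider the times when $\tau\ge d$. Then $z\asymp\tau$ on $[0,y]$, and $|v_t|\le C\tau^{a-1}$ there by \eqref{zeq} and \eqref{small}. The function
\[
J=\int_0^yu\,dy'=\int_0^y(y-y')v_t(y')\,dy'
\]
satisfies $|J|\le Cd\tau^{a-1}$ and $J_t=w(y)-w(0)$. By \eqref{zeq},
\[
\big(\zeta-v(y)^\gamma J\big)_t=w(0)\big(v(y)^\gamma-v(0)^\gamma\big)-\big(v(y)^\gamma\big)_tJ .
\]
The right side is at most $CK\tau^{\beta-1}|\zeta|+Cd\tau^{\kappa-1}$ in absolute value, and $|v(y)^\gamma J|\le Cd\tau^\kappa$. Gr\"onwall's lemma gives
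\[
|\zeta-d|\le C(K\delta^\beta+\delta^\kappa)\,d .
\]
At the remaining times $\tau\le d$, and \eqref{small} gives $|\zeta_t|\le CKd\tau^{\beta-1}$. So the same bound persists. For small $\delta$ we obtain $|z-\tau-d|\le d/4$.

All inequalities in \eqref{boot} have been improved, so they hold on $[0,T^*)$. As $\tau'\le-\frac12$, we have $T^*\le2\delta$. The density $\rho=(z/a)^{-a}$ is bounded below. By Proposition \ref{prop:two} it is not bounded above, so $\tau\to0$ as $t\to T^*$. Hence $\tau\asymp T^*-t$ and $\max\rho\asymp(T^*-t)^{-a}$. \qed

\section{Proof of Theorem \ref{thm:vac}}

In this section $a$ and $\sigma$ are as in \eqref{arange}, and
\[
b=1+\tfrac a2(\gamma+1)=\sigma+a,\qquad\delta=a(\alpha-\gamma)-1>0 .
\]
We use a backward time $\tau$ and solve
\begin{equation}\label{N}
\cN(x):=x_{\tau\tau}-\gamma^{-1}(v^{-\gamma})_y+\eps(v^{-\alpha-1}v_\tau)_y=0,\qquad v=x_y,
\end{equation}
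with $x(y+4,\tau)=x(y,\tau)+L$. It suffices to do this for one $\eps>0$ and one $L>0$. Indeed, $L^{-1}x(\Lambda_1y,\Lambda_2(T^*-t))$ then solves \eqref{lag} with $f=0$ and
\[
c_p=-\gamma^{-1}\Lambda_2^2\Lambda_1^{\gamma-1}L^{-\gamma-1},\qquad c_\mu=\eps\Lambda_2\Lambda_1^{\alpha-1}L^{-\alpha-1}.
\]
Since $2\alpha\ne1+\gamma$, any $c_p<0$ and $c_\mu>0$ can be reached in this way.

\subsection{The approximate solution}
Call a function $g$ on $\mathbb H=\{(y,\tau):\tau\ge0\}\setminus\{(0,0)\}$ \emph{homogeneous of degree $d$} if $g(s^by,s\tau)=s^dg(y,\tau)$ for all $s>0$. The following lemma is proved in Appendix \ref{app}.

\begin{lemm}\label{lem:profile}
There is $x^*\in C^\infty(\mathbb H)$, odd in $y$ and homogeneous of degree $\sigma$, which solves \eqref{N} with $\eps=0$ and satisfies
\[
v^*:=x^*_y>0,\qquad\sigma/b\le yv^*/x^*\le1\quad(y\ne0).
\]
There is also a positive $r\in C^\infty(\mathbb H)$, even in $y$ and homogeneous of degree $1$, such that, with $c^2=(v^*)^{-\gamma-1}$,
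\begin{equation}\label{radial}
(r_\tau,\,c^2r_y)=\frac r{\tau^2+b^2y^2/c^2}\,(\tau,\,by).
\end{equation}
\end{lemm}

Let $\chi(y)$ be smooth, even and nonincreasing in $|y|$, with $\chi=1$ for $|y|\le1$ and $\chi=0$ for $|y|\ge\frac32$. For $|y|\le2$ and $0\le\tau\le1$ put
\[
\bar x=\chi x^*+(1-\chi)Ly/4,
\]
and extend by $\bar x(y+4,\tau)=\bar x(y,\tau)+L$. Fix $L$ so large that $\chi'\cdot(x^*-Ly/4)\ge0$. Then $\bar v:=\bar x_y>0$. Replace $r$ by $\chi r+1-\chi$, extended periodically. Then $r\asymp\tau+|y|^{1/b}$ for $|y|\le2$.

We write $g\in S^d$ if $|\p_\tau^i\p_y^jg|\le C_{ij}r^{d-i-jb}$ for all $i,j$. The functions
\[
\bar v\asymp r^{-a},\qquad c^2:=\bar v^{-\gamma-1}\asymp r^{2b-2},\qquad m:=\bar v^{-\alpha-1}\asymp r^{2b-1+\delta}
\]
belong to $S^{-a}$, $S^{2b-2}$ and $S^{2b-1+\delta}$ respectively. For $|y|\le1$ only the viscous term contributes to $\cN(\bar x)$. Therefore
\begin{equation}\label{resid}
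\cN(\bar x)\in S^{\sigma-2+\delta},\quad\text{uniformly for }\eps\le1 .
\end{equation}
For periodic $\phi$, put $g=\phi_y/\bar v$. Then $\cN(\bar x+\phi)=\cN(\bar x)+\cL\phi+\cQ(\phi)$, where
\begin{align*}
\cL\phi&=\cL_0\phi+\eps(m\phi_y)_{y\tau},\qquad\cL_0\phi=\phi_{\tau\tau}+(c^2\phi_y)_y,\\
\cQ(\phi)&=\p_y\big(\bar v^{-\gamma}q_1(g)\big)+\eps\,\p_y\p_\tau\big(\bar v^{-\alpha}q_2(g)\big).
\end{align*}
The functions $q_1,q_2$ are smooth on $[-\frac12,\frac12]$ and vanish to second order at $0$.

\subsection{The linear problem}
For $0<\eta\le\frac12$ let $\Omega=(\mathbb R/4\mathbb Z)\times(\eta,1)$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and integrals are over $\Omega$ unless indicated. We impose
\begin{equation}\label{BC}
\phi\text{ is odd in }y,\qquad\phi|_{\tau=\eta}=0,\qquad\phi_\tau|_{\tau=1}=0 .
\end{equation}
Constants $C$ are independent of $\eta$, $\eps$ and the order of differentiation $j$. Constants $C_j$ may depend on $j$. Define
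\[
\omega=r^{-(2\sigma+b-1)},\qquad\varpi_j=\omega^{1/2}r^{-1}\min\{r,(1+j)^{-1/\delta}\}^{jb}\qquad(j\ge0).
\]
Up to constants depending on $j$, the weight $\varpi_j$ is comparable to $\varpi_0r^{jb}$. The truncation ensures that
\begin{equation}\label{logder}
r|\p_\tau\varpi_j|+r^b|\p_y\varpi_j|\le Cr^{-\delta}\varpi_j
\end{equation}
uniformly in $j$. This will give $C^\infty$ solutions for a single value of $\eps$. With $\psi=\p_y^j\phi$, set
\begin{align*}
\|\phi\|_E^2&=\int\omega\big(r^{-2}\phi^2+\phi_\tau^2+c^2\phi_y^2\big),\\
[\phi]_j&=\|\varpi_jr^2\psi_{\tau\tau}\|+\|\varpi_jr^{b+1}\psi_{y\tau}\|+\|\varpi_jr^{2b}\psi_{yy}\|+\eps\|\varpi_jr^{2b+1+\delta}\psi_{yy\tau}\|,\\
\|\phi\|_{X^j}&=\|\phi\|_E+\sum_{i=0}^j[\phi]_i,\qquad\|F\|_{Y^j}=\sum_{i=0}^j\|\varpi_ir^2\p_y^iF\| .
\end{align*}
The space $X^j$ incorporates \eqref{BC}, and $Y^j$ consists of odd functions. We put $\|\cdot\|_{X^{-1}}=\|\cdot\|_E$. Trigonometric polynomials in $y$ are dense in $X^j$, so in the estimates we may assume that $\phi$ is smooth in $y$.

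\begin{lemm}\label{lem:coer}
If $\eps$ is small, then $\|\phi\|_E\le C\|\cL\phi\|_{Y^0}$ for all $\phi\in X^0$.
\end{lemm}

\begin{proof}
Write $\langle f_1,f_2\rangle=\p_\tau f_1\,\p_\tau f_2+c^2\p_yf_1\,\p_yf_2$. We use Hardy's inequality
\begin{equation}\label{hardy}
\int_\eta^1(\tau+l)^{-q-2}\psi^2\,d\tau\le4\int_\eta^1(\tau+l)^{-q}\psi_\tau^2\,d\tau,\qquad\psi(\eta)=0,\quad l,q\ge0 .
\end{equation}

{\bf Step 1.} Let $\varphi\in X^0$ be supported in $\{|y|<1,\ \tau<1\}$. We claim that
\begin{equation}\label{local}
\|\varphi\|_E^2\le C\int\langle\varphi,\omega\varphi\rangle .
\end{equation}
With $\beta=\frac{1-\gamma}{1+\gamma}$, each function $s^\beta x^*(sy,\tau)$ solves the inviscid equation. Differentiating at $s=1$, we see that $\Phi=\beta x^*+yv^*$ satisfies $\cL_0\Phi=0$ for $|y|\le1$. Since $\beta+\sigma/b=\frac2{(1+\gamma)b}>0$, Lemma \ref{lem:profile} gives $\Phi/y\asymp r^{-a}$.

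By \eqref{radial}, $\Phi^2(\omega_\tau,c^2\omega_y)=H\cdot(\tau,by)$, where $H$ is homogeneous of degree $2\sigma-(2\sigma+b-1)-2=-1-b$. By Euler's identity this vector field has zero divergence in $(\tau,y)$. The quotient $\psi=\varphi/\Phi$ is smooth across $y=0$, because $\varphi$ is odd. We have the pointwise identity
\[
\langle\varphi,\omega\varphi\rangle=\langle\Phi,\Phi\omega\psi^2\rangle+\tfrac12\Phi^2\langle\omega,\psi^2\rangle+\omega\Phi^2\langle\psi,\psi\rangle .
\]
The first two terms integrate to zero. Apply \eqref{hardy} for each $y$, with $l=|y|^{1/b}$ and $q=2\sigma+b-1+2a$. This yields
\[
\int\omega r^{-2}\varphi^2\le C\int\omega\Phi^2\psi_\tau^2\le C\int\langle\varphi,\omega\varphi\rangle .
\]
On the other hand, $\int\langle\varphi,\omega\varphi\rangle=\int\omega\langle\varphi,\varphi\rangle-\frac12\int\varphi^2\cL_0\omega$, and $|\cL_0\omega|\le C\omega r^{-2}$. Together these prove \eqref{local}.

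{\bf Step 2.} For small $\eps$ we have $\eps|m_\tau|\le c^2$. By \eqref{BC},
\begin{equation}\label{unw}
-\int\phi\,\cL\phi=\int\Big(\phi_\tau^2+\big(c^2+\tfrac\eps2m_\tau\big)\phi_y^2\Big)+\frac\eps2\int_{\tau=1}m\phi_y^2\,dy .
\end{equation}
Using \eqref{hardy} with $q=0$, and the fact that $\omega$ is bounded below, we get
\begin{equation}\label{unw2}
\int\big(r^{-2}\phi^2+\langle\phi,\phi\rangle\big)\le C\|r\cL\phi\|^2\le C\|\cL\phi\|_{Y^0}^2 .
\end{equation}

{\bf Step 3.} Let $\chi_0(y,\tau)$ be a smooth cutoff, even in $y$, equal to $1$ near the origin and supported in $\{|y|<1,\tau<1\}$. With $W=\chi_0^2\omega$,
\begin{align*}
-\int W\phi\,\cL\phi={}&\int\langle\chi_0\phi,\omega\chi_0\phi\rangle-\int\phi^2\langle\chi_0,\omega\chi_0\rangle\\
&+\frac\eps2\int(m_\tau W-mW_\tau)\phi_y^2-\eps\int m\phi_y(W_y\phi)_\tau .
\end{align*}
The second line is at most $C\eps\|\phi\|_E^2$ in absolute value, since $m\in S^{2b-1+\delta}$. Away from the origin, $\phi$ is controlled by \eqref{unw2}. So \eqref{local} gives
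\[
\|\phi\|_E^2\le C\|\cL\phi\|_{Y^0}\|\phi\|_E+C\|\cL\phi\|_{Y^0}^2+C\eps\|\phi\|_E^2 ,
\]
and the lemma follows.
\end{proof}

\begin{lemm}\label{lem:lin}
There is $\eps_0>0$ such that, for $0<\eps\le\eps_0$, $0<\eta\le\frac12$ and every $j\ge0$, the operator $\cL:X^j\to Y^j$ is an isomorphism and
\begin{equation}\label{top}
[\phi]_j\le C\|\varpi_jr^2\p_y^j\cL\phi\|+C_j\|\phi\|_{X^{j-1}} .
\end{equation}
In particular, by Lemma \ref{lem:coer}, $\|\phi\|_{X^j}\le C_j\|\cL\phi\|_{Y^j}$.
\end{lemm}

\begin{proof}
Let $\psi=\p_y^j\phi$ and $\cP\psi=\psi_{\tau\tau}+c^2\psi_{yy}+\eps(m\psi_{yy})_\tau$. Put $W_1=\varpi_j^2r^{2b+2}$ and $W_2=\varpi_j^2r^4m$. Integration by parts gives
\begin{equation}\label{m1}
\begin{aligned}
\int W_1\psi_{yy}\cP\psi={}&\int W_1\psi_{y\tau}^2+\int\Big(c^2W_1+\tfrac\eps2(m_\tau W_1-m\p_\tau W_1)\Big)\psi_{yy}^2\\
&+\frac\eps2\int_{\tau=1}mW_1\psi_{yy}^2\,dy+\int\psi_\tau\big(\psi_{y\tau}\p_yW_1-\psi_{yy}\p_\tau W_1\big).
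\end{aligned}
\end{equation}
By \eqref{logder}, $|m_\tau W_1-m\p_\tau W_1|\le Cc^2W_1$. So for $\eps$ small, independently of $j$,
\begin{equation}\label{m1b}
\|\varpi_jr^{b+1}\psi_{y\tau}\|+\|\varpi_jr^{2b}\psi_{yy}\|\le C\|\varpi_jr^2\cP\psi\|+C_j\|\varpi_jr\psi_\tau\| .
\end{equation}
Next, square the identity
\[
\psi_{\tau\tau}+\eps m\psi_{yy\tau}=\cP\psi-(c^2+\eps m_\tau)\psi_{yy}
\]
and integrate it against $W_2/m$. The cross term on the left is $\eps$ times
\begin{equation}\label{m2}
2\int W_2\psi_{\tau\tau}\psi_{yy\tau}=\int_{\tau=\eta}W_2\psi_{y\tau}^2\,dy+\int\psi_{y\tau}^2\,\p_\tau W_2-2\int\psi_{\tau\tau}\psi_{y\tau}\,\p_yW_2 .
\end{equation}
By \eqref{logder}, $|\p_\tau W_2|\le C\varpi_j^2r^{2b+2}$ and $|\p_yW_2|\le C\varpi_j^2r^{b+3}$. With \eqref{m1b} we obtain
\[
[\phi]_j\le C\|\varpi_jr^2\cP\psi\|+C_j\|\phi\|_{X^{j-1}} .
\]
The difference $\cP\psi-\p_y^j\cL\phi$ involves only $\p_y^i\phi$ and $\eps\p_y^i\phi_\tau$ with $i\le j+1$, multiplied by derivatives of $c^2$ and $m$. For $j\ge1$ its weighted norm is at most $C_j\|\phi\|_{X^{j-1}}$. For $j=0$ it is at most $C\|\phi\|_E+C\eps[\phi]_0$, and the last term is absorbed. This proves \eqref{top}.

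For surjectivity, fix $\eta$ and $\eps$ and allow constants to depend on them. The weights are then irrelevant. Let $\cL^s$, $0\le s\le1$, have coefficients $(1-s)(c^2,m)+s(1,1)$. The inequality $\eps|m_\tau|\le c^2$ holds along this path. Use \eqref{unw}, and \eqref{m1} and \eqref{m2} with $W_1=W_2=1$. Absorb the term containing $\phi_{y\tau}$ by means of $\|\phi_{y\tau}\|^2\le\|\phi_\tau\|\|\phi_{yy\tau}\|$, and induct on $j$. This bounds $\|\phi\|_{X^j}$ by a multiple of $\|\cL^s\phi\|_{Y^j}$, uniformly in $s$.

For $s=1$, a sine series in $y$ reduces the equation to two-point boundary value problems for ODEs. These are uniquely solvable by the same bound, so $\cL^1$ is onto. The method of continuity finishes the proof.
\end{proof}

\subsection{The nonlinear problem}
Fix $\eps=\eps_0$.

\begin{lemm}\label{lem:nonlin}
Let $\phi,\tilde\phi$ lie in a sufficiently small ball of $X^5$, of radius independent of $\eta$. Then $|\phi_y/\bar v|\le\frac12$ and
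\begin{equation}\label{lip}
\|\cQ(\phi)-\cQ(\tilde\phi)\|_{Y^5}\le C\big(\|\phi\|_{X^5}+\|\tilde\phi\|_{X^5}\big)\|\phi-\tilde\phi\|_{X^5}.
\end{equation}
If also $\phi\in X^j$ with $j\ge6$, then
\begin{equation}\label{tame}
\|\varpi_jr^2\p_y^j\cQ(\phi)\|\le C\|\phi\|_{X^5}[\phi]_j+A_j\big(\|\phi\|_{X^{j-1}}\big),
\end{equation}
where $A_j$ is an increasing function independent of $\eta$.
\end{lemm}

\begin{proof}
With $g=\phi_y/\bar v$, let $g_i=r^{ib}\p_y^ig$ and $g_i'=r^{ib+1}\p_y^ig_\tau$. Let $\|\cdot\|_*$ be the norm of $L^2(r^{-b-1}dy\,d\tau)$. By the definition of the norms,
\begin{equation}\label{L2}
\|g_i\|_*+\eps\|r^\delta g_i'\|_*\le C_i\|\phi\|_{X^{\max\{i-1,0\}}} .
\end{equation}
Each point of $\Omega$ lies in a rectangle in $\overline\Omega$ with sides comparable to $r^b$ and $r$, on which $r$ varies by a bounded factor. Rescale it to the unit square, where $\sup|g|$ is bounded by the $L^2$ norms of $g,g_y,g_\tau,g_{y\tau}$. Applying this to $\p_y^ig$ and $\p_y^ig_\tau$ gives
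\begin{equation}\label{Linf}
\|g_i\|_{L^\infty}+\|g_i'\|_{L^\infty}\le C_i\|\phi\|_{X^{i+2}} .
\end{equation}

We have $a\gamma-b=\sigma-2$ and $a\alpha-b-1=\sigma-2+\delta$. By the chain rule, $r^{2-\sigma+jb}\p_y^j\cQ(\phi)$ is therefore a sum of products of
\begin{itemize}
\item a fixed bounded coefficient and a smooth function of $g$,
\item at least two factors $g_i$ or $\eps r^\delta g_i'$, whose indices sum to at most $j+1$.
\end{itemize}
For $j\le5$, at most one index exceeds $3$. Estimate a factor of highest index by \eqref{L2} and the others by \eqref{Linf}. Doing the same for differences gives \eqref{lip}.

For $j\ge6$, at most one index exceeds $j-3$. So all terms are bounded in terms of $\|\phi\|_{X^{j-1}}$, except those containing $\p_y^{j+2}\phi$. Their contribution to $\p_y^j\cQ(\phi)$ is exactly
\[
c^2q_1'(g)\,\p_y^{j+2}\phi+\eps\,\p_\tau\big(mq_2'(g)\,\p_y^{j+2}\phi\big).
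\]
Its weighted norm is at most $C(\|g_0\|_{L^\infty}+\|g_0'\|_{L^\infty})[\phi]_j$, with $C$ independent of $j$. This gives \eqref{tame}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vac}]
Let $F=\mathbf 1_{\{\tau<\tau_0\}}\cN(\bar x)$. The norms $Y^j$ contain no time derivatives, so \eqref{resid} gives
\[
\|F\|_{Y^j}^2\le C_j\int_0^{\tau_0}\!\!\int_{-2}^2r^{2\delta-b-1}\,dy\,d\tau .
\]
Since $\delta>0$, the integral is finite and tends to $0$ with $\tau_0$. Choose a small radius $\varrho$, and then a small $\tau_0$, both independent of $\eta$. By Lemmas \ref{lem:lin} and \ref{lem:nonlin}, the iteration
\[
\phi^0=0,\qquad\phi^{l+1}=-\cL^{-1}\big(F+\cQ(\phi^l)\big)
\]
is a contraction in the ball of radius $\varrho$ in $X^5$. Every iterate lies in every $X^j$.

Suppose that $j\ge6$ and that the iterates are bounded in $X^{j-1}$, uniformly in $l$ and $\eta$. Then \eqref{top} and \eqref{tame} give
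\[
[\phi^{l+1}]_j\le C\varrho\,[\phi^l]_j+C_j .
\]
As $C$ does not depend on $j$, we may assume that $C\varrho\le\frac12$. By induction the iterates, and hence their limit $\phi_\eta$, are bounded in every $X^j$ uniformly in $\eta$. Moreover $\cN(\bar x+\phi_\eta)=0$ for $\eta<\tau<\tau_0$.

By the Arzel\`a--Ascoli theorem, along a sequence $\eta\to0$ all $y$-derivatives of $\phi_\eta$ and $\p_\tau\phi_\eta$ converge locally uniformly in $\{\tau>0\}$. The limit $\phi$ is odd and periodic, and $x=\bar x+\phi$ solves \eqref{N} for $0<\tau<\tau_0$. The equation expresses $x_{\tau\tau}$ through $y$-derivatives of $x$ and $x_\tau$, so $x$ is $C^\infty$ there.

Finally, $|\phi_y|\le\bar v/2$, so $\rho=1/x_y\asymp r^a$. For $|y|\le2$ we have $|x|\asymp|\bar x|\asymp|y|r^{-a}$, and hence $\tau+|x|^{1/\sigma}\asymp r$. Rescale as at the start of this section, with $\Lambda_2T^*<\tau_0$, to obtain the theorem. For \eqref{jet}, condition \eqref{arange} reads $2<a<4$, and $\lambda=a/2$.
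\end{proof}

\appendix

\section{The self-similar profile}\label{app}

We prove Lemma \ref{lem:profile}. Let $e=\sigma-1$, $\xi=y\tau^{-b}$, $x^*=\tau^\sigma Z(\xi)$ and $V=Z'$. The inviscid equation $x_{\tau\tau}+x_y^{-\gamma-1}x_{yy}=0$ becomes
\[
(b^2\xi^2+V^{-\gamma-1})V'=-e\sigma Z-b(a-e)\xi V .
\]
Take the solution with $Z(0)=0$ and $V(0)=1$. It is odd. For $\xi>0$ put
\[
P=\frac{\xi V}Z,\qquad S=b^2\xi^2V^{\gamma+1},\qquad G(P)=\frac{e\sigma}{b^2P}+\frac{a-e}b,
\]
and let a dot denote $\xi\,d/d\xi$. Then $\dot V/V=-SG(P)/(1+S)$, and
\begin{equation}\label{PS}
\dot P=-\Big(P-\frac\sigma b\Big)\Big(P-\frac eb\Big)+\frac{PG(P)}{1+S},\qquad\frac{\dot S}S=2-(\gamma+1)\frac{S\,G(P)}{1+S}.
\end{equation}
The function $G$ is monotone, with $G(\sigma/b)=a/b$ and $G(1)=a(1+a)/b^2$. We have $(\gamma+1)a=2(b-1)$ and $b^2-(b-1)(1+a)=1+(b-1)\sigma>0$. Hence
\[
0<G<\frac2{\gamma+1}\quad\text{on }[\sigma/b,1].
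\]

Since $V''(0)=-a(1+a)<0$, we have $\sigma/b<P<1$ for small $\xi>0$. Also $\dot P>0$ at $P=\sigma/b$, and $\dot P=-SG(1)/(1+S)<0$ at $P=1$. So $P$ stays in $(\sigma/b,1)$. Thus $\dot V/V$ is bounded, and the solution is global with $V>0$. By \eqref{PS}, $\dot S/S$ is bounded below by a positive constant, so $S\to\infty$. Since $P-e/b\ge1/b$, it follows that $P\to\sigma/b$.

In the variables $P$ and $\zeta=S^{-1/2}$, the system \eqref{PS} is analytic near the equilibrium $(\sigma/b,0)$. Its linear part there is $-b^{-1}$ times the identity. Poincar\'e's theorem \cite[Chapter 5]{Ar} says that an analytic vector field is analytically conjugate to its linear part if the eigenvalues are nonresonant and their convex hull omits $0$. Hence, for large $\xi$, the functions $P$ and $\zeta$ are convergent power series in $\xi^{-1/b}$.

Integrating $\dot Z/Z=P$ gives $Z=\xi^{\sigma/b}\tilde Z(\xi^{-1/b})$, with $\tilde Z$ analytic near $0$ and $\tilde Z(0)>0$. Thus for $y>0$ and small $\tau y^{-1/b}$,
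\[
x^*=y^{\sigma/b}\tilde Z(\tau y^{-1/b}).
\]
So $x^*$ is smooth up to $\tau=0$, and $v^*>0$ there. The bounds on $yv^*/x^*=P$ have already been proved.

Finally, let $r=\tau R(\xi)$, where
\[
R(0)=1,\qquad \frac{R'}R=\frac{b\xi V^{\gamma+1}}{1+S}.
\]
Since $\tau^2+b^2y^2/c^2=\tau^2(1+S)$, differentiation gives \eqref{radial}. For large $\xi$ we have $\dot R/R=b^{-1}(1+\zeta^2)^{-1}$. So $R$ is $\xi^{1/b}$ times a positive analytic function of $\xi^{-1/b}$, and $r$ is smooth and positive on $\mathbb H$. \qed

\end{document}
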